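\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma^\star}
\newcommand{\ol}{d_{\sigma^\star}}
\newcommand{\olk}{d_{\sigma_K^\star}}
\newcommand{\olj}{d_{\sigma_j^\star}}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Monge and viscosity solutions in Carnot groups]{A short proof of the equivalence of Monge and viscosity solutions in Carnot groups}
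\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Essebei, Giovannardi and Verzellesi that Monge and viscosity sub- and supersolutions of continuous Hamilton--Jacobi equations in Carnot groups coincide. The proof computes the slope of the Euclidean sup- and inf-convolutions with respect to the optical length, and uses no existence, comparison or regularity theorem. The same tools recover the Hopf--Lax formula, the comparison principle and the stability theorem for Borel Hamiltonians.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary reason why two notions of weak solution to sub-Riemannian Hamilton--Jacobi equations agree. Viscosity solutions (cf.\ \cite{users}) are defined through test functions and are suited to continuous Hamiltonians. Monge solutions are defined through a distance attached to the equation, and still make sense when the Hamiltonian is only Borel. They were introduced by Newcomb and Su \cite{NS} for equations of eikonal type in $\rr^n$; a related pointwise description of viscosity solutions goes back to \cite{LS}. Briani and Davini \cite{BD} extended them to quasiconvex Hamiltonians, and Essebei, Giovannardi and Verzellesi \cite{EGV} to Carnot groups. In metric spaces, for Hamiltonians that see only the size of the gradient, Monge solutions are compared with metric viscosity solutions in \cite{LSZ} and studied further in \cite{LSZ2,LW}.

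We work in the setting of \cite{EGV}. Let $\G$ be a Carnot group with generating vector fields $X=(X_1,\dots,X_m)$, and let $\Om\subseteq\G$ be a domain, that is, a connected open set. We consider the equation
\begin{equation}\tag{H-J}\label{HJ}
H(x,Xu)=0\qquad\text{in }\Om
\end{equation}
under the following assumptions, referred to as (H).
\begin{itemize}
\item[(H$_1$)] $H:\Om\times\rr^m\to\rr$ is a Borel function.
\item[(H$_2$)] For every $x\in\Om$, the set $Z(x)=\{p:H(x,p)\le0\}$ is closed and convex, and its boundary is $\{p:H(x,p)=0\}$.
\item[(H$_3$)] For some $\alpha>1$ and all $x\in\Om$, $\{|p|<1/\alpha\}\subseteq Z(x)\subseteq\{|p|<\alpha\}$.
\end{itemize}
An absolutely continuous curve $\ga:[0,T]\to\G$ is \emph{horizontal} if $\dot\ga=\sum_i a_iX_i(\ga)$ a.e.\ for a \emph{control} $a\in L^\infty((0,T),\rr^m)$. For horizontal curves in $\Om$ we set
\[
\ell(\ga)=\int_0^T\sg(\ga(t),a(t))\,dt,\qquad\text{where}\qquad \sg(x,a)=\sup_{p\in Z(x)}\langle -p,a\rangle .
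\]
The \emph{optical length} $\ol(x,y)$ is the infimum of $\ell(\ga)$ over the horizontal curves in $\Om$ that go from $x$ to $y$. Replacing $\sg(x,a)$ by $|a|$ gives the Carnot--Carath\'eodory distance $d_\Om$.

\begin{definition}[\cite{EGV}]\label{def}
A function $u\in C(\Om)$ is a \emph{Monge subsolution} (resp.\ \emph{supersolution}) of \eqref{HJ} if, at every $x\in\Om$,
\[
\liminf_{y\to x}\frac{u(y)-u(x)+\ol(x,y)}{d_\Om(x,y)}\ge0\qquad(\text{resp.}\ \le 0).
\]
It is a \emph{Monge solution} if it is both.
\end{definition}

Our goal is a new proof of \cite[Theorem 1.2]{EGV}. Viscosity solutions are recalled in Section \ref{sec:calc}.

\begin{theorem}[Equivalence]\label{main}
Let $H$ be continuous and satisfy {\rm(H)}, and let $u\in C(\Om)$. Then $u$ is a Monge subsolution of \eqref{HJ} if and only if it is a viscosity subsolution, and it is a Monge supersolution if and only if it is a viscosity supersolution.
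\end{theorem}

In \cite{EGV} the four implications are treated by four different arguments. Monge supersolutions require a blow-up of $\ol$ under the group dilations. Viscosity subsolutions require a Lipschitz regularity theorem of Soravia (cf.\ \cite{Sor}), Pansu's differentiability theorem and a nonsmooth chain rule. For viscosity supersolutions, following \cite{NS}, one solves a Dirichlet problem by a Hopf--Lax formula and then applies a comparison principle for viscosity solutions.

The proof below needs none of these, and it treats sub- and supersolutions in parallel. Definition \ref{def} says that the descending slope of $u$ with respect to $\ol$ is at most, or at least, $1$. When two functions touch, their slopes are ordered, and for a test function $\psi$ the slope minus $1$ has the sign of $H(x,X\psi)$. This gives the passage from Monge to viscosity. For the converse, the difficulty is that a test function bounds the slope of a subsolution from above only if it touches from \emph{below}, while the viscosity inequality concerns test functions touching from \emph{above}. The sup-convolution reverses the side: it is touched from below at every point, by a paraboloid that inherits the viscosity inequality up to a small error. The inf-convolution does the same for supersolutions. Finally, slope bounds pass to uniform limits.

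The same tools give the other three main results of \cite{EGV}, namely Theorems 1.3--1.5 there. In these, $H$ need not be continuous.

\begin{theorem}[Hopf--Lax formula]\label{HL}
Let $\Om\ne\G$, and let $K$ be an extension of $H$ satisfying {\rm(H)} on $\G\times\rr^m$, with optical length $\olk$ on $\G$. Let $g\in C(\partial\Om)$ be bounded, with $g(x)-g(y)\le\olk(x,y)$ for all $x,y\in\partial\Om$. Then
\[
w(x)=\inf_{y\in\partial\Om}\{\olk(x,y)+g(y)\}
\]
is continuous on $\overline\Om$, is $d_\Om$-Lipschitz on $\Om$, equals $g$ on $\partial\Om$, and is a Monge solution of \eqref{HJ}.
\end{theorem}

\begin{theorem}[Comparison principle]\label{comp}
Let $\Om$ be bounded and let $H$ satisfy {\rm(H)}. Let $u,v\in C(\overline\Om)$ be a Monge subsolution and a Monge supersolution of \eqref{HJ}, respectively. Then $u\le v$ on $\partial\Om$ implies $u\le v$ in $\Om$.
\end{theorem}

\begin{theorem}[Stability]\label{stab}
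Let $H_j$ and $H$ satisfy {\rm(H)}, and suppose that their optical lengths satisfy $\olj\to\ol$ locally uniformly on $\Om\times\Om$. If $u_j$ is a Monge solution of $H_j(x,Xu_j)=0$ in $\Om$ and $u_j\to u$ locally uniformly, then $u$ is a Monge solution of \eqref{HJ}.
\end{theorem}

The ingredients are not new in themselves. The slope is due to De Giorgi, Marino and Tosques \cite{DMT}, and the reading of the Monge condition as a bound on the slope for the optical length is taken from \cite{LSZ2}. Lemmas \ref{upper} and \ref{lower} are non-symmetric variants of arguments in \cite[Proposition 4.5]{LSZ} and \cite[Section 2]{LW}. Sup- and inf-convolutions, with the estimate \eqref{small}, are standard in viscosity theory (cf.\ \cite{LL,users}), and a different regularization, by group mollification, is suggested in \cite[Section 6]{EGV} for the viscosity comparison principle. The proof of Theorem \ref{comp} is the scaling argument of \cite[Theorem 4.2]{LSZ}, and that of Theorem \ref{HL} is the usual dynamic programming argument, as in \cite{BD,EGV}. Our contribution is the way these tools are combined in Section \ref{sec:equiv}.

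Section \ref{sec:prel} fixes the background, and Section \ref{sec:slope} establishes the properties of the slope. Theorem \ref{main} is proved in Section \ref{sec:equiv}, and the remaining theorems in Section \ref{sec:last}.

\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups and sub-Riemannian distances}\label{sec:cc}
In exponential coordinates $\G$ is $\rr^n$, and $X_1,\dots,X_m$ are smooth, divergence-free, pointwise independent vector fields satisfying H\"ormander's bracket condition (cf.\ \cite{BLU}). The only theorem we quote is that of Chow and Rashevskii (cf.\ \cite[Chapter 3]{ABB}): \emph{on every domain $\Om$, $d_\Om$ is a finite distance and induces the Euclidean topology}. All balls below are Euclidean.

The function $\sg$ is Borel, since its defining supremum can be restricted to $p\in Z(x)\cap\mathbb Q^m$. By (H$_3$) we have $|a|/\alpha\le\sg(x,a)\le\alpha|a|$, and hence
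\begin{equation}\label{equi}
\alpha^{-1}d_\Om\le\ol\le\alpha\, d_\Om .
\end{equation}
Concatenating curves gives $\ol(x,y)\le\ol(x,z)+\ol(z,y)$. Thus $\ol$ is continuous on $\Om\times\Om$ and positive off the diagonal.

\subsection{Test functions and viscosity solutions}\label{sec:calc}
We denote by $C^1_X(\Om)$ the space of those $\psi\in C(\Om)$ whose distributional horizontal gradient $X\psi=(X_1\psi,\dots,X_m\psi)$ is continuous. A function $u\in C(\Om)$ is a \emph{viscosity subsolution} of \eqref{HJ} if $H(x,X\psi(x))\le0$ whenever $\psi\in C^1_X(\Om)$ and $u-\psi$ has a local maximum at $x$. It is a \emph{viscosity supersolution} if $H(x,X\psi(x))\ge0$ whenever $u-\psi$ has a local minimum at $x$.

If $\psi\in C^1_X(\Om)$ and $\ga:[0,T]\to\Om$ is horizontal with control $a$, then
\begin{equation}\label{chain}
\psi(\ga(T))-\psi(\ga(0))=\int_0^T\langle X\psi(\ga(t)),a(t)\rangle\,dt .
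\end{equation}
This is standard, and we include Friedrichs' argument \cite{Fr} for completeness. The formula holds for the Euclidean mollifications $\psi*\eta_\eps$, so it suffices to check that $X_i(\psi*\eta_\eps)\to X_i\psi$ locally uniformly. Viewing $X_i$ as a map into $\rr^n$,
\[
X_i(\psi*\eta_\eps)(x)-((X_i\psi)*\eta_\eps)(x)=\int(\psi(y)-\psi(x))\,\dive_y\big[(X_i(y)-X_i(x))\,\eta_\eps(x-y)\big]\,dy .
\]
The divergence is $O(\eps^{-n})$ and is supported in $\{|y-x|\le\eps\}$, so the right-hand side tends to $0$ locally uniformly.

\subsection{The gauge of $Z(x)$}
Let $\rho(x,p)=\inf\{t>0:p/t\in Z(x)\}$. By (H$_2$) and (H$_3$), $\rho$ is positively homogeneous in $p$, it satisfies $|p|/\alpha\le\rho(x,p)\le\alpha|p|$, and
\begin{equation}\label{sign}
H(x,p)\ \text{ and }\ \rho(x,p)-1\ \text{ have the same sign},
\end{equation}
where a sign is positive, zero or negative. A closed convex set is the intersection of its supporting half-spaces. Therefore, for $\lambda>0$,
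\begin{equation}\label{dual}
\rho(x,p)\le\lambda\iff \langle-p,a\rangle\le\lambda\,\sg(x,a)\quad\text{for all }a\in\rr^m .
\end{equation}
If $H$ is continuous, then so are $\rho$ and $\sg$. Indeed, for $t>0$ the sets $\{\rho<t\}=\{H(x,p/t)<0\}$ and $\{\rho>t\}=\{H(x,p/t)>0\}$ are open, and $\sg(x,a)=\max_{|p|=1}\langle-p,a\rangle/\rho(x,p)$.

\section{Some properties of the slope}\label{sec:slope}

In this section $H$ satisfies (H), $U\subseteq\Om$ is open and $\lambda>0$. The \emph{slope} of $u\in C(U)$ at $x\in U$ is
\[
Su(x)=\limsup_{y\to x}\frac{\max\{u(x)-u(y),0\}}{\ol(x,y)}\in[0,\infty].
\]
The quotient in Definition \ref{def} equals
\[
\frac{\ol(x,y)}{d_\Om(x,y)}\left(1-\frac{u(x)-u(y)}{\ol(x,y)}\right).
\]
By \eqref{equi}, its lower limit has the sign of $1-Su(x)$. Hence
\begin{equation}\label{monge}
u\text{ is a Monge subsolution (resp.\ supersolution)}\iff Su\le1\ (\text{resp.}\ Su\ge1)\text{ in }\Om .
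\end{equation}
If $u-v$ has a local minimum at $x$, then $u(x)-u(y)\le v(x)-v(y)$ for $y$ near $x$. Thus
\begin{equation}\label{touch}
u-v\text{ has a local minimum at }x\ \Longrightarrow\ Su(x)\le Sv(x).
\end{equation}

The next two lemmas show that upper and lower bounds on the slope pass to uniform limits.

\begin{lemma}\label{upper}
A function $u\in C(U)$ satisfies $Su\le\lambda$ in $U$ if and only if
\begin{equation}\label{curves}
u(\ga(0))-u(\ga(T))\le\lambda\,\ell(\ga)\qquad\text{for every horizontal }\ga:[0,T]\to U .
\end{equation}
In particular, the bound $Su\le\lambda$ in $U$ is preserved under uniform convergence.
\end{lemma}

\begin{proof}
Assume that $Su\le\lambda$, and fix $\mu>\lambda$. The function $f(t)=u(\ga(t))+\mu\,\ell(\ga|_{[0,t]})$ is continuous, so there is a largest $s\in[0,T]$ with $f(s)\ge f(0)$. If $s<T$, then for $t>s$ close to $s$,
\[
u(\ga(s))-u(\ga(t))\le\mu\,\ol(\ga(s),\ga(t))\le\mu\,\ell(\ga|_{[s,t]}).
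\]
This says that $f(t)\ge f(s)$, against the choice of $s$. Hence $f(T)\ge f(0)$, and \eqref{curves} follows as $\mu\to\lambda$.

Conversely, assume \eqref{curves}. Take a closed ball $B\subset U$ centered at $x$, and set $c=\min_{\partial B}\ol(x,\cdot)>0$. Let $y$ be so close to $x$ that $u(x)-u(y)\le\lambda c$. Every horizontal curve $\ga$ in $\Om$ from $x$ to $y$ then satisfies $u(x)-u(y)\le\lambda\,\ell(\ga)$: by \eqref{curves} if it stays in $B$, and because $\ell(\ga)\ge c$ otherwise. Hence $u(x)-u(y)\le\lambda\,\ol(x,y)$, and $Su(x)\le\lambda$.
\end{proof}

Theorem \ref{main} needs only the case $H_j=H$ of the following lemma.

\begin{lemma}\label{lower}
Let $H_j$ satisfy {\rm(H)}, with slopes $S_j$ and with $\olj\to\ol$ locally uniformly. Let $u_j\in C(U)$ converge locally uniformly to $u$. If $S_ju_j\ge\lambda$ in $U$ for all $j$, then $Su\ge\lambda$ in $U$.
\end{lemma}

\begin{proof}
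Suppose that $Su(x)<\mu<\lambda$. Then $u+\mu\,\ol(x,\cdot)$ has a strict local minimum at $x$. By uniform convergence on a small closed ball around $x$, for $j$ large $u_j+\mu\,\olj(x,\cdot)$ has a local minimum at some $z\in U$. For $y$ near $z$ we get
\[
u_j(z)-u_j(y)\le\mu\big(\olj(x,y)-\olj(x,z)\big)\le\mu\,\olj(z,y).
\]
Thus $S_ju_j(z)\le\mu<\lambda$, a contradiction.
\end{proof}

It remains to compute the slope of a test function.

\begin{lemma}\label{smooth}
If $H$ is continuous and $\psi\in C^1_X(\Om)$, then $S\psi(x)=\rho(x,X\psi(x))$ for every $x\in\Om$.
\end{lemma}

\begin{proof}
Let $\lambda>\rho(x,X\psi(x))$. Then $\rho(\cdot,X\psi)\le\lambda$ in an open neighborhood $U$ of $x$. By \eqref{chain} and \eqref{dual}, $\psi$ satisfies \eqref{curves}, so $S\psi(x)\le\lambda$ by Lemma \ref{upper}.

Now let $\lambda>S\psi(x)$ and $a\in\rr^m$, and let $\ga$ be the integral curve of $\sum_ia_iX_i$ starting at $x$. For small $t>0$,
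\[
\int_0^t\langle-X\psi(\ga(s)),a\rangle\,ds=\psi(x)-\psi(\ga(t))\le\lambda\,\ol(x,\ga(t))\le\lambda\int_0^t\sg(\ga(s),a)\,ds .
\]
Dividing by $t$ and letting $t\to0$ gives $\langle-X\psi(x),a\rangle\le\lambda\,\sg(x,a)$. By \eqref{dual}, $\rho(x,X\psi(x))\le\lambda$.
\end{proof}

\section{Monge and viscosity solutions}\label{sec:equiv}

Here $H$ is continuous and satisfies (H), and $u\in C(\Om)$.

\begin{proposition}\label{easy}
If $Su\le1$ (resp.\ $Su\ge1$) in $\Om$, then $u$ is a viscosity subsolution (resp.\ supersolution) of \eqref{HJ}.
\end{proposition}

\begin{proof}
Let $\psi\in C^1_X(\Om)$. By \eqref{touch} and Lemma \ref{smooth}, $\rho(x,X\psi(x))\le Su(x)$ at a local maximum $x$ of $u-\psi$, and $\rho(x,X\psi(x))\ge Su(x)$ at a local minimum. We conclude by \eqref{sign}.
\end{proof}

\begin{proposition}\label{hard}
If $u$ is a viscosity subsolution (resp.\ supersolution) of \eqref{HJ}, then $Su\le1$ (resp.\ $Su\ge1$) in $\Om$.
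\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$, a closed ball $B\subset\Om$ and a concentric open ball $U$ of smaller radius. It suffices to show that $Su\le1+\delta$ (resp.\ $Su\ge1-\delta$) in $U$.

\textbf{Step 1.} For $\eps>0$ define $u_\eps\in C(U)$ by
\[
u_\eps(y)=\max_{x\in B}\Big\{u(x)-\frac{|x-y|^2}{2\eps}\Big\}\qquad\bigg(\text{resp.}\quad u_\eps(y)=\min_{x\in B}\Big\{u(x)+\frac{|x-y|^2}{2\eps}\Big\}\bigg),
\]
and let $x_\eps=x_\eps(y)$ be a point where the extremum is attained. Since $x=y$ is a competitor,
\begin{equation}\label{small}
|u_\eps(y)-u(y)|+\frac{|x_\eps-y|^2}{2\eps}=|u(x_\eps)-u(y)| .
\end{equation}
As $u$ is bounded on $B$, this gives $|x_\eps-y|\to0$ as $\eps\to0$, uniformly in $y\in U$. As $u$ is uniformly continuous on $B$, both terms on the left of \eqref{small} then tend to $0$ uniformly. From now on $\eps$ is so small that $x_\eps$ is interior to $B$ for all $y\in U$.

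\textbf{Step 2.} Fix $y\in U$ and consider the paraboloids
\[
\psi(z)=\pm\frac{|z-y|^2}{2\eps},\qquad\varphi(z)=\mp\frac{|x_\eps-z|^2}{2\eps},
\]
with the upper signs for a subsolution and the lower signs for a supersolution. Put $p=X\psi(x_\eps)$ and $q=X\varphi(y)$. By the definition of $u_\eps$, the function $u-\psi$ has a local maximum (resp.\ minimum) at $x_\eps$, while $u_\eps-\varphi$ has a minimum (resp.\ maximum) at $y$. The first fact, the viscosity inequality and \eqref{sign} give
\begin{equation}\label{one}
\rho(x_\eps,p)\le1\qquad(\text{resp.}\ \ge1).
\end{equation}
The second fact, \eqref{touch} and Lemma \ref{smooth} give
\begin{equation}\label{two}
Su_\eps(y)\le\rho(y,q)\qquad(\text{resp.}\ \ge\rho(y,q)).
\end{equation}

\textbf{Step 3.} The Euclidean gradients $\nabla\psi(x_\eps)$ and $\nabla\varphi(y)$ are both equal to $\pm(x_\eps-y)/\eps$. The fields $X_i$ are Lipschitz on $B$, so for a constant $L$ depending only on $X$ and $B$,
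\[
|p-q|\le L\,\frac{|x_\eps-y|^2}{\eps}.
\]
By Step 1, $(x_\eps,p)-(y,q)\to0$ uniformly in $y\in U$. The function $\min\{\rho,2\}$ is uniformly continuous on $B\times\rr^m$, because it is continuous and equals $2$ where $|p|\ge2\alpha$. Hence, for all small $\eps$, its values at $(x_\eps,p)$ and $(y,q)$ differ by at most $\delta$ for every $y\in U$. By \eqref{one} and \eqref{two},
\[
Su_\eps\le1+\delta\qquad(\text{resp.}\ Su_\eps\ge1-\delta)\qquad\text{in }U .
\]
Since $u_\eps\to u$ uniformly in $U$, Lemma \ref{upper} (resp.\ Lemma \ref{lower}) gives the same bound for $Su$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine \eqref{monge} with Propositions \ref{easy} and \ref{hard}.
\end{proof}

\begin{remark}
The Euclidean penalization matters in Step 3. In the Heisenberg group, with $X_1=\partial_1+x_2\partial_t$ and $X_2=\partial_2-x_1\partial_t$, consider instead $\Phi(x,y)=N(y^{-1}\cdot x)$, where $N=(x_1^2+x_2^2)^2+t^2$. At $x=(1,0,1)$ and $y=0$ one finds $X_x\Phi=(4,-2)$ and $-X_y\Phi=(4,2)$, and dilations do not reduce the relative difference. The doubling argument in \cite[Section 6]{EGV} uses one vector for both of these gradients. Our proof does not depend on that step.
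\end{remark}

\section{Hopf--Lax formula, comparison principle and stability}\label{sec:last}

In this section $H$ is only assumed to satisfy (H).

\begin{proof}[Proof of Theorem \ref{HL}]
The formula defines a finite function $w$ on all of $\G$, and $w=g$ on $\partial\Om$ by the assumption on $g$. The triangle inequality gives $w(x)-w(z)\le\olk(x,z)$, so $w$ is continuous on $\G$. On $\Om\times\Om$ we have $\olk\le\ol\le\alpha\,d_\Om$. Thus $w$ is $d_\Om$-Lipschitz and $Sw\le1$ in $\Om$.

Let $B\subset\Om$ be a closed ball centered at $x$. A horizontal curve in $\G$ from $x$ to $y\in\partial\Om$ first meets $\partial B$ at some point $z$, and until then it stays where $K=H$. Its length with respect to $\sigma_K^\star$, plus $g(y)$, is therefore at least
\[
\ol(x,z)+\olk(z,y)+g(y)\ge\ol(x,z)+w(z).
\]
Taking the infimum over the curves and over $y$, we get $w(x)\ge\min_{z\in\partial B}\{\ol(x,z)+w(z)\}$. So every small sphere around $x$ contains a point $z$ with $w(x)-w(z)\ge\ol(x,z)$. Hence $Sw(x)\ge1$, and \eqref{monge} concludes the proof.
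\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Let $0<\lambda<1$. If $v-\lambda u$ had a local minimum at some $x\in\Om$, then \eqref{monge} and \eqref{touch} would give $1\le Sv(x)\le\lambda\,Su(x)\le\lambda$. So its minimum over the compact set $\overline\Om$ is attained on $\partial\Om$, and $v-\lambda u\ge(1-\lambda)\min_{\partial\Om}u$ in $\Om$. Let $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Lemma \ref{upper} with $U=\Om$ gives $u_j(x)-u_j(y)\le\olj(x,y)$ for all $x,y\in\Om$. In the limit $u(x)-u(y)\le\ol(x,y)$, so $Su\le1$. Lemma \ref{lower} gives $Su\ge1$, and we conclude by \eqref{monge}.
\end{proof}

\begin{remark}
No proof above uses the group law or the dilations. Theorems \ref{main}--\ref{stab} therefore hold for any family of locally Lipschitz vector fields on $\rr^n$ for which the conclusion of the Chow--Rashevskii theorem, as stated in Section \ref{sec:cc}, is true. This includes all smooth H\"ormander systems. If the fields are not pointwise independent, a horizontal curve is understood together with a choice of its control.
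\end{remark}

\begin{thebibliography}{99}

\bibitem{ABB} A.~Agrachev, D.~Barilari and U.~Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge University Press, 2020.

\bibitem{BLU} A.~Bonfiglioli, E.~Lanconelli and F.~Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

\bibitem{BD} A.~Briani and A.~Davini, Monge solutions for discontinuous Hamiltonians, \emph{ESAIM Control Optim. Calc. Var.} 11 (2005), 229--251.

\bibitem{users} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{DMT} E.~De Giorgi, A.~Marino and M.~Tosques, Problemi di evoluzione in spazi metrici e curve di massima pendenza, \emph{Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur.} (8) 68 (1980), 180--187.

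\bibitem{EGV} F.~Essebei, G.~Giovannardi and S.~Verzellesi, Monge solutions for discontinuous Hamilton-Jacobi equations in Carnot groups, \emph{NoDEA Nonlinear Differential Equations Appl.} 31 (2024), Paper No.~95. References are to arXiv:2307.10756.

\bibitem{Fr} K.~O.~Friedrichs, The identity of weak and strong extensions of differential operators, \emph{Trans. Amer. Math. Soc.} 55 (1944), 132--151.

\bibitem{LL} J.-M.~Lasry and P.-L.~Lions, A remark on regularization in Hilbert spaces, \emph{Israel J. Math.} 55 (1986), 257--266.

\bibitem{LS} P.-L.~Lions and P.~E.~Souganidis, Differential games, optimal control and directional derivatives of viscosity solutions of Bellman's and Isaacs' equations, \emph{SIAM J. Control Optim.} 23 (1985), 566--583.

\bibitem{LSZ} Q.~Liu, N.~Shanmugalingam and X.~Zhou, Equivalence of solutions of eikonal equation in metric spaces, \emph{J. Differential Equations} 272 (2021), 979--1014; arXiv:2005.13405.

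\bibitem{LSZ2} Q.~Liu, N.~Shanmugalingam and X.~Zhou, Discontinuous eikonal equations in metric measure spaces, arXiv:2308.06872.

\bibitem{LW} Q.~Liu and M.~B.~P.~Wiranata, Stability and Perron's method for Monge solutions of eikonal equations in metric spaces, arXiv:2608.18518.

\bibitem{NS} R.~T.~Newcomb II and J.~Su, Eikonal equations with discontinuities, \emph{Differential Integral Equations} 8 (1995), 1947--1960.

\bibitem{Sor} P.~Soravia, Viscosity and almost everywhere solutions of first-order Carnot-Carath\'eodory Hamilton-Jacobi equations, \emph{Boll. Unione Mat. Ital.} (9) 3 (2010), 391--406.

\end{thebibliography}

\end{document}
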